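\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Rbar}{\bar{R}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\yb}{\bar{y}}
\newcommand{\cb}{\bar{c}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dLO}{d_\mathrm{LO}}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\LC}{lc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of Unique Decoding\\ for General AG Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Bras-Amor\'os, and O'Sullivan gave an interpolation-based algorithm that decodes multipoint evaluation AG codes up to half of a bound $\dLO$, which is at least the Goppa bound. A short proof of their theorem is presented. It uses neither Gr\"obner bases nor the ideal of the error positions. The polynomials held by the decoder yield linearly independent vectors supported on the errors, and an elementary inequality shows that at most one candidate in each vote keeps the number of these vectors small. The complexity bound is recovered as well.
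\end{abstract}

\section{Introduction}

Majority voting was introduced by Feng and Rao \cite{fengrao} and Duursma \cite{duursma} to decode Goppa's codes on algebraic curves up to half of the designed distance. In its original form it finds unknown syndromes of a dual code. Lee, Bras-Amor\'os, and O'Sullivan \cite{plane} showed that an interpolation decoder can vote directly on the message symbols of a one-point code on a plane curve. Matsumoto, Ruano, and Geil \cite{mrg} extended this to all one-point codes, and the first three authors \cite{general} extended it to $C_\calL(D,G)$ with an arbitrary divisor $G$, given a rational point outside $D$. The main theorem of \cite{general} says that the algorithm returns the sent message whenever $2\wt(e)<\dLO$, where $e$ is the error vector and $\dLO\ge n-\deg G$. The goal of this paper is a simpler proof of that theorem, for the same algorithm and under the same hypotheses.

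The proof in \cite{general} shows that the decoder maintains a Gr\"obner basis of an interpolation module. It compares this basis with one of the ideal $J_e$ of the error positions, estimates the right and the wrong votes separately, and combines the estimates through three codimension formulas. The simplest earlier argument known to us, and the closest to ours, is Lee's \cite{revisited}, written for a variant of the algorithm on plane curves. Lee observed that the vote minimizes the size of a part of the footprint of the module, and that this size is at most $\wt(e)$ for the right candidate. That argument still needs the Gr\"obner property at every step, the ideal $J_e$, and the codimensions of $J_e$, of a multiple of $J_e$, and of the module. According to \cite{differential}, the footprint bound also appears in the journal version of \cite{general}. Evaluation codes can alternatively be decoded through syndromes \cite{beelen,primary}, which requires a dual description of the code and gives a different algorithm.

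We keep Lee's view of voting as minimization, but the quantity minimized is now just a counter $L$. Substituting the sent function into the polynomials held by the decoder produces $L$ independent vectors supported on the errors (Lemma~\ref{errors}). Two different candidates lead to counters whose sum is at least $\dLO$ (Lemma~\ref{two}), for a reason that does not involve the errors at all. Besides a check of degrees in the update (Lemma~\ref{step}), nothing else is needed. In particular, we never have to know that the polynomials are minimal or that they generate the module, and no codimension is computed in proving correctness. The ingredients have classical models. The independence argument is the one behind the Andersen--Geil bound \cite{andersen}, and Lemma~\ref{two} is a form of the Feng--Rao count of candidates, arranged like Massey's inequality for shift-register lengths \cite{massey}. The update rule is that of \cite{general}, which resembles K\"otter's \cite{koetter}.

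Section~\ref{prelim} fixes the notation. Section~\ref{decoding} contains the proof, the algorithm, and its complexity. Section~\ref{example} illustrates the lemmas on a Hermitian code, and the last section makes some remarks.

\section{Preliminaries}\label{prelim}

We work on a smooth, projective, geometrically irreducible curve of genus $g$ over a finite field $\F$. The one result we quote is the Riemann--Roch theorem \cite{stichtenoth}, in the form
\[
	\dim\calL(A)=\deg A+1-g\quad\text{if }\deg A\ge 2g-1,
\]
together with $\calL(A)=0$ if $\deg A<0$. Fix distinct rational points $P_1,\dots,P_n,Q$, and put $D=P_1+\dots+P_n$. Let $G$ be a divisor of degree $|G|<n$ whose support contains no $P_l$. To exclude the zero code we assume $\calL(G)\ne0$, so $|G|\ge0$.

Following \cite{general}, consider the ring $R$ and the $R$-module $\Rbar$ given by
\[
	R=\bigcup_s\calL(sQ),\qquad \Rbar=\bigcup_s\calL(sQ+G).
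\]
The \emph{degree} of $a\in R$ is $\rho(a)=-v_Q(a)$, and that of $b\in\Rbar$ is $\delta(b)=-v_Q(b)-v_Q(G)$. Zero has degree $-\infty$. Thus $\delta(b)\le s$ means $b\in\calL(sQ+G)$, and $\delta(ab)=\rho(a)+\delta(b)$. The degree of a sum is at most the largest degree of its terms, with equality if only one term attains it.

Let $\ev(b)=(b(P_1),\dots,b(P_n))$ for $b\in\Rbar$, and let $J=\bigcup_s\calL(sQ+G-D)$ be the kernel of $\ev$. Write $\Lambda$, $\bL$, and $\Lambda_J$ for the sets of degrees of the nonzero elements of $R$, $\Rbar$, and $J$. By Riemann--Roch, these sets are bounded below and contain all large integers, and $\ev$ is onto $\F^n$. Choose $x\in R$ of least positive degree $\gamma$. For $0\le i<\gamma$, choose nonzero
\[
	y_i\in R,\qquad \yb_i\in\Rbar,\qquad \eta_i\in J,
\]
each of the least possible degree congruent to $i$ modulo $\gamma$.

Each $s\in\bL$ is the degree of exactly one monomial $x^k\yb_i$, denoted by $\phi_s$. As $Q$ is rational, these monomials form a basis of $\Rbar$ over $\F$, and likewise the $x^ky_i$ form a basis of $R$. Let $[b]_m$ be the coefficient of $\phi_m$ in $b$, taken to be $0$ if $m\notin\bL$. For $b\ne0$, let $\LC(b)=[b]_{\delta(b)}$. Since $x\phi_m=\phi_{m+\gamma}$, we have $\LC(xb)=\LC(b)$.

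The code is $C_\calL(D,G)=\ev(\calL(G))$. Let $S=\set{s\in\bL\mid s\le0}$, with least element $s_0$. A message $(\omega_s)_{s\in S}$ is sent as $\ev(\mu)$ and received as $v$, where
\[
	\mu=\sum_{s\in S}\omega_s\phi_s,\qquad v=\ev(\mu)+e.
\]
The interpolation module is the $R$-module
\[
	I_v=\set{az+b\in Rz\oplus\Rbar\mid a(P_l)v_l+b(P_l)=0\text{ for all }l}.
\]
For $F=az+b$ and $u\in\Rbar$, write $F(u)=au+b$ and $\rho(F)=\rho(a)$. Since $F(u')-F(u)=a(u'-u)$, we have
\begin{equation}\label{move}
	\delta(F(u')-F(u))\le\rho(F)+s\quad\text{if }\delta(u'-u)\le s.
\end{equation}
Moreover, if $F\in I_v$, then
\begin{equation}\label{support}
	F(\mu)\text{ vanishes at every $P_l$ with $e_l=0$.}
\end{equation}

\section{Decoding Algorithm}\label{decoding}

\subsection{Theory}

The decoder builds an approximation $u$ to $\mu$, one coefficient at a time from the top. Throughout, $i$ ranges over $0\le i<\gamma$. A \emph{state at level $s$} consists of $u\in\calL(G)$ and polynomials $f_i,g_i\in I_v$ such that
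\[
	p_i=\rho(f_i),\qquad q_i=\delta(g_i(u))
\]
are integers congruent to $i$ modulo $\gamma$ and the following hold.
\begin{itemize}
\item[(A)] $\delta(f_i(u))\le p_i+s$ and $\rho(g_i)+s<q_i$.
\item[(B)] The integers
\[
	\alpha_i=\frac{p_i-\rho(y_i)}{\gamma},\qquad
	\beta_i=\frac{\delta(\eta_i)-q_i}{\gamma}
\]
are nonnegative, and $\sum_i\alpha_i=\sum_i\beta_i$.
\end{itemize}
The common value $L$ of the two sums is the \emph{length} of the state.

\begin{lem}\label{errors}
If a state at level $s$ has $\delta(\mu-u)\le s$, then $L\le\wt(e)$.
\end{lem}

\begin{IEEEproof}
By \eqref{move} and (A), $g_i(\mu)$ has degree $q_i$. Hence the $L$ functions
\[
	x^kg_i(\mu),\qquad 0\le i<\gamma,\quad 0\le k<\beta_i,
\]
have distinct degrees $q_i+k\gamma$. None of these degrees is in $\Lambda_J$, because $q_i+k\gamma$ is congruent to $i$ and less than $\delta(\eta_i)$. A nontrivial linear combination of the functions has one of these degrees, so it is not in $J$. Their images under $\ev$ are therefore linearly independent, and by \eqref{support} they are supported on the error positions.
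\end{IEEEproof}

We now pass from level $s$ to level $s-1$. Pair $f_i$ with $g_{i'}$, where $i'=(i+s)\bmod\gamma$, and define the integers
\begin{equation}\label{pair}
	c_i=\frac{q_{i'}-p_i-s}{\gamma},\qquad \cb_i=\max\set{c_i,0}.
\end{equation}
If $s\in S$, take any $w\in\F$ and put $\tilde u=u+w\phi_s$. Otherwise put $\tilde u=u$. Let $d_i=[f_i(\tilde u)]_{p_i+s}$. If $d_i=0$, let $\tilde f_i=f_i$ and $\tilde g_{i'}=g_{i'}$. If $d_i\neq0$, let
\begin{equation}\label{update}
\begin{aligned}
	\tilde f_i&=x^{\cb_i}f_i-\frac{d_i}{\LC(g_{i'}(u))}\,x^{\cb_i-c_i}g_{i'},\\
	\tilde g_{i'}&=\begin{cases}f_i&\text{if }c_i>0,\\ g_{i'}&\text{if }c_i\le0.\end{cases}
\end{aligned}
\end{equation}

\begin{lem}\label{step}
The data $\tilde u,\tilde f_i,\tilde g_i$ form a state at level $s-1$, of length $L+\sum_{d_i\neq0}\cb_i$.
\end{lem}

\begin{IEEEproof}
The new polynomials lie in $I_v$. By \eqref{move} and (A), we have $\delta(f_i(\tilde u))\le p_i+s$, and $g_{i'}(\tilde u)$ has the same leading term as $g_{i'}(u)$. So if $d_i=0$, the pair satisfies (A) at level $s-1$, with $p_i$ and $q_{i'}$ unchanged.

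Let $d_i\ne0$. Then $f_i(\tilde u)$ has degree $p_i+s$ and leading coefficient $d_i$. Put
\[
	m=p_i+s+\gamma\cb_i=q_{i'}+\gamma(\cb_i-c_i).
\]
At $z=\tilde u$, both terms of $\tilde f_i$ have degree $m$ and leading coefficient $d_i$, so $\delta(\tilde f_i(\tilde u))\le m-1$. The first term has $\rho=m-s$, and the second has $\rho<m-s$ by (A). Hence $\tilde p_i=m-s$, and $\tilde f_i$ satisfies (A) at level $s-1$. So does $\tilde g_{i'}$. This is clear if $c_i\le0$, and if $c_i>0$, then $\tilde q_{i'}=p_i+s>\rho(\tilde g_{i'})+s-1$. In both cases
\begin{equation}\label{degrees}
	\tilde p_i=p_i+\gamma\cb_i,\qquad \tilde q_{i'}=q_{i'}-\gamma\cb_i.
\end{equation}
Thus the congruences persist, and $\alpha_i$ and $\beta_{i'}$ both grow by $\cb_i$. As $i\mapsto i'$ is a permutation, (B) holds with the stated length.
\end{IEEEproof}

Suppose $s\in S$, and write $f_i=az+b$. Then $d_i=[f_i(u)]_{p_i+s}+w\LC(a\phi_s)$ vanishes for exactly one value of $w$, namely the \emph{vote}
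\begin{equation}\label{vote}
	w_i=-[f_i(u)]_{p_i+s}/\LC(a\phi_s).
\end{equation}
So the choice of $w$ leads to a state of length
\begin{equation}\label{length}
	L(w)=L+\sum_{w_i\ne w}\cb_i.
\end{equation}
The bound of \cite{general} is $\dLO=\min_{s\in S}\nu(s)$, where
\[
	\nu(s)=\frac1\gamma\sum_i\max\set{\delta(\eta_{i'})-\rho(y_i)-s,\,0}.
\]

\begin{lem}\label{two}
If $s\in S$ and $w\ne w'$, then $L(w)+L(w')\ge\nu(s)$.
\end{lem}

\begin{IEEEproof}
Every vote differs from $w$ or from $w'$, so
\[
	L(w)+L(w')\ge2L+\sum_i\cb_i=\sum_i(\alpha_i+\beta_{i'}+\cb_i).
\]
The $i$th summand is nonnegative, and it is also at least $\alpha_i+\beta_{i'}+c_i=(\delta(\eta_{i'})-\rho(y_i)-s)/\gamma$.
\end{IEEEproof}

The comparison with the Goppa bound is a standard count, which the correctness proof does not use.

\begin{prop}\label{goppa}
The bound $\dLO$ is at least $n-|G|$.
\end{prop}

\begin{IEEEproof}
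In the residue class of $i'$, the sets $s+\Lambda$ and $\Lambda_J$ are progressions with difference $\gamma$ that start at $s+\rho(y_i)$ and $\delta(\eta_{i'})$. Hence $\nu(s)=|(s+\Lambda)\setminus\Lambda_J|$. For large $m$, the numbers of elements up to $m$ in these two sets are
\[
\begin{aligned}
	\dim\calL((m-s)Q)&=m-s+1-g,\\
	\dim\calL(mQ+G-D)&=m+|G|-n+1-g.
\end{aligned}
\]
Subtracting gives $\nu(s)\ge n-|G|-s$, and $s\le0$ on $S$.
\end{IEEEproof}

\subsection{Algorithm}

\paragraph{Initialization} Take $h_v\in\Rbar$ with $\ev(h_v)=v$, and an integer $N\ge\max\set{0,\delta(h_v)}$. Set
\[
	u=0,\qquad f_i=y_i(z-h_v),\qquad g_i=\eta_i.
\]
This is a state at level $N$ of length $0$. Carry out the next three steps for $s=N,N-1,\dots,s_0$.

\paragraph{Pairing} Compute $i'$, $c_i$, and $\cb_i$ as in \eqref{pair}.

\paragraph{Voting} If $s\in S$, compute the votes \eqref{vote}, and select a $w$ that maximizes $\sum_{w_i=w}\cb_i$.

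\paragraph{Rebasing} Replace $u,f_i,g_i$ by $\tilde u,\tilde f_i,\tilde g_i$.

\paragraph{Output} Return the coefficients $([u]_s)_{s\in S}$.

\begin{thm}\label{main}
If $2\wt(e)<\dLO$, then the algorithm returns the sent message $(\omega_s)_{s\in S}$.
\end{thm}

\begin{IEEEproof}
By Lemma~\ref{step}, the algorithm holds a state at every level. Let $s\in S$, and assume that all earlier selections were right, so that $u=\sum_{r\in S,\,r>s}\omega_r\phi_r$. The choice $w=\omega_s$ would give a state at level $s-1$ with $\delta(\mu-\tilde u)\le s-1$. Hence $L(\omega_s)\le\wt(e)$ by Lemma~\ref{errors}. For every $w\ne\omega_s$, Lemma~\ref{two} then gives
\[
	L(w)\ge\nu(s)-\wt(e)>\wt(e)\ge L(\omega_s).
\]
By \eqref{length}, the selected $w$ minimizes $L(w)$, so it is $\omega_s$. The theorem follows by descending induction on $s$.
\end{IEEEproof}

This is the algorithm of \cite[Sec.~III-B]{general}, with the substitutions $z\mapsto z+w\phi_s$ left unexpanded. The polynomials stored there are our $f_i(z+u)$ and $g_i(z+u)$, whose $z$-free parts are $f_i(u)$ and $g_i(u)$. With the notation of \cite{general} on the left, the correspondence is
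\[
\begin{gathered}
	\rho(a_{i,i}y_i)=p_i,\qquad \delta(d_{i,i}\yb_i)=q_i,\qquad \nu_i^{(s)}=\LC(g_i(u)),\\
	b_{i,i'}[x^{k_i}]=[f_i(u)]_{p_i+s},\qquad \mu_i(w-w_i)=d_i.
\end{gathered}
\]
So the weights and votes agree. As substitution is $\F[x]$-linear, the three rebasing rules there are our case $d_i=0$ and the two cases of \eqref{update}. Finally, the iteration there starts at $\delta(h_v)$, and the message symbols above that level are set to $0$. Ours behaves in the same way. While $s>\delta(h_v)$, all $[f_i(0)]_{p_i+s}$ vanish. If $s\in S$, then $0$ wins unanimously with weight $\nu(s)>0$, and in any case $u,f_i,g_i$ do not change. Theorem~\ref{main} therefore applies to the algorithm exactly as it is stated in \cite{general}.

\subsection{Complexity}

Take $N=n-|G|+2g-1\ge0$. By Riemann--Roch, there are $h_1,\dots,h_n\in\calL(NQ+G)$ whose evaluations are the unit vectors. As in \cite{general}, we precompute these, the $\eta_i$, and the products $y_i\yb_j$ in the monomial basis, and we use $h_v=\sum_l v_lh_l$. Note that $\gamma\le g+1$, since $\Lambda$ has $g$ gaps. The following count is for the unexpanded form of the algorithm given above.

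\begin{prop}\label{cost}
The algorithm makes at most $n+2g$ iterations and $O(\gamma(n+g)^2)$ operations in $\F$. In particular, the cost is $O((n+4g)(n+2g)g)$ if $g>0$ and $O(n^2)$ if $g=0$, with absolute implied constants.
\end{prop}

\begin{IEEEproof}
All elements of $\bL$ are at least $-|G|>-n$. So the number of iterations is at most $N+|G|+1=n+2g$.

By Riemann--Roch, $\Lambda$ contains all integers from $2g$ on, and $\Lambda_J$ all those above $N$. Thus the numbers $p_i+s$ and $q_i$ are initially at most $M=N+2g+\gamma$. They remain so, because by \eqref{degrees} an iteration can only exchange $p_i+s$ with $q_{i'}$ before lowering $s$. By (A), every stored $az+b$ has $\rho(a)+s\le M$ and $\delta(au+b)\le M$. Since $s\ge-n$ and $\delta(u)\le0$, both $a$ and $b$ have degree at most $M+n$, and so have $O(n+g)$ coefficients. The same holds for $y_j\phi_r$ with $r\le N$, which is a shift of a precomputed product. In particular, $h_v$ and the $y_jh_v$ cost $O(\gamma(n+g)^2)$.

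We also store the $\gamma$ functions $y_ju$, whose update costs $O(\gamma(n+g))$ per iteration. If $a=\sum a_{jk}x^ky_j$, then
\[
	[au+b]_m=[b]_m+\sum_{j,k}a_{jk}[y_ju]_{m-k\gamma}
\]
takes $O(n+g)$ operations. An iteration needs $O(\gamma)$ such coefficients. The denominator in \eqref{vote} is the leading coefficient of $a$ times the precomputed $\LC(y_i\yb_{s\bmod\gamma})$. Tallying the votes takes $O(\gamma^2)$ comparisons, and \eqref{update} amounts to $O(\gamma)$ shifts and linear combinations of coefficient lists. So an iteration costs $O(\gamma(n+g))$.
\end{IEEEproof}

\section{Example}\label{example}

Both inequalities in the proof of Theorem~\ref{main} can be equalities. Consider the run in \cite[Sec.~IV-A]{general}, for the $[26,15,9]$ two-point Hermitian code over $\F_9$, with $\mu=0$ and four errors. Here $\gamma=3$, the $y_i$ have degrees $0,4,8$, and the $\eta_i$ have degrees $9,13,17$, so $\nu(0)=9$. The polynomials listed there for level $0$ have
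\[
	(p_0,p_1,p_2)=(6,7,8),\qquad (q_0,q_1,q_2)=(9,10,11).
\]
Hence $L=3$, and each vote has weight $1$. The votes are $0,\zeta,0$ for a certain $\zeta\ne0$, so
\[
	L(0)=4=\wt(e),\qquad L(0)+L(\zeta)=4+5=\nu(0).
\]
After the right choice $w=0$, we have $(q_0,q_1,q_2)=(9,7,11)$. The functions in Lemma~\ref{errors} are then $g_1(\mu)$, $xg_1(\mu)$, $g_2(\mu)$, and $xg_2(\mu)$, of degrees $7,10,11,14$. Their evaluations form a basis of the space of vectors supported on the four errors. The length cannot grow any further, which explains why every later wrong vote in that run has weight zero.

\section{Remarks}

The theorem of \cite{general} has been reduced to one linear independence argument, one inequality, and a check of degrees. The proof shows that the vote at level $s$ is right as soon as the earlier ones are right and $2\wt(e)<\nu(s)$. It also remains valid when $S$ is replaced by a nonempty subset, with the minimum defining $\dLO$ taken over that subset. It thus covers improved codes, which were treated in the one-point case in \cite{mrg}.

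Lemma~\ref{errors} assumes nothing about the size of $\wt(e)$. At any level, $L$ is therefore a lower bound on the distance from $v$ to every codeword that agrees with the selections made so far. This gives a direct justification of the failure test in \cite{differential}, which stops the decoder when $L$ exceeds the decoding radius.

\begin{thebibliography}{99}

\bibitem{fengrao}
G.-L. Feng and T.~R.~N. Rao, ``Decoding algebraic-geometric codes up to the designed minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~1, pp.~37--45, 1993.

\bibitem{duursma}
I.~M. Duursma, ``Majority coset decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~1067--1070, 1993.

\bibitem{plane}
K.~Lee, M.~Bras-Amor\'os, and M.~E. O'Sullivan, ``Unique decoding of plane AG codes via interpolation,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, pp.~3941--3950, 2012.

\bibitem{mrg}
R.~Matsumoto, D.~Ruano, and O.~Geil, ``List decoding algorithm based on voting in Gr\"obner bases for general one-point AG codes,'' \emph{J. Symbolic Comput.}, 2017, arXiv:1203.6127.

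\bibitem{general}
K.~Lee, M.~Bras-Amor\'os, and M.~E. O'Sullivan, ``Unique decoding of general AG codes,'' arXiv:1210.3101, 2012. Journal version in \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. Section numbers and notation refer to the 2012 preprint.

\bibitem{revisited}
K.~Lee, ``Unique decoding of plane AG codes revisited,'' arXiv:1204.0052, 2012.

\bibitem{differential}
K.~Lee, ``Decoding of differential AG codes,'' arXiv:1407.5773, 2014.

\bibitem{beelen}
P.~Beelen and T.~H\o holdt, ``The decoding of algebraic geometry codes,'' in \emph{Advances in Algebraic Geometry Codes}. World Scientific, 2008, pp.~49--98.

\bibitem{primary}
O.~Geil, R.~Matsumoto, and D.~Ruano, ``Feng--Rao decoding of primary codes,'' \emph{Finite Fields Appl.}, vol.~23, pp.~35--52, 2013.

\bibitem{andersen}
H.~E. Andersen and O.~Geil, ``Evaluation codes from order domain theory,'' \emph{Finite Fields Appl.}, vol.~14, no.~1, pp.~92--123, 2008.

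\bibitem{massey}
J.~L. Massey, ``Shift-register synthesis and BCH decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, no.~1, pp.~122--127, 1969.

\bibitem{koetter}
R.~K\"otter, ``A fast parallel implementation of a Berlekamp--Massey algorithm for algebraic-geometric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, pp.~1353--1368, 1998.

\bibitem{stichtenoth}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd~ed. Springer, 2009.

\end{thebibliography}

\end{document}
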